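\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathbb U}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{Hook lengths and regularity of higher-order lump solutions\\ of the modified KP-I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A higher-order lump solution of the modified Kadomtsev--Petviashvili-I (mKP-I) equation is labeled by a spectral parameter $a+\ii b$ and an index vector, or equivalently a partition. Qiu and Wang proved regularity for all phase parameters when $|a|/b>\cot(\pi/(d+1))$, where $d$ is the largest index. We show that $d$ can be replaced by the number of distinct hook lengths of the partition. This condition is strictly weaker for almost all partitions and is exact for rectangular ones. For $p$-core partitions, we lower the threshold from order $d$ to $O(d^{1-1/p})$. For the index vector $(1,3,\ldots,2N-1)$, where the earlier bound is asymptotic to $2N/\pi$, we prove that the true threshold is asymptotic to $(2/\pi)\log N$.
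\end{abstract}

\section{Introduction}\label{sec:intro}

The modified Kadomtsev--Petviashvili-I (mKP-I) equation
\begin{equation}\label{eq:mkp}
 v_t+v_{xxx}+\tfrac32v^2v_x-3\partial_x^{-1}v_{yy}+3v_x\partial_x^{-1}v_y=0,
 \qquad \partial_x^{-1}=\int_{-\infty}^x,
\end{equation}
is an integrable companion of the KP-I equation. Both equations have rational solutions that decay in the whole plane, called lumps. These were found by Manakov et al.~\cite{Manakov} for KP-I and by Konopelchenko and Dubrovsky \cite{KD} for mKP-I. Higher-order KP-I lumps are classified by partitions \cite{CZ}. Yang and Yang \cite{YY} showed that the index vectors $(1,3,\ldots,2N-1)$ produce triangular patterns at large times. All these KP-I solutions are regular, because their $\tau$-functions are positive.

The $\tau$-function of an mKP-I lump is complex and may have real zeros. Qiu and Wang posed the regularity problem for higher-order lumps in \cite{QW1}. In \cite{QW}, they constructed a $\tau$-function $f_\Lambda$ for each index vector $\Lambda$ and each spectral parameter $\lambda=a+\ii b$ with $b>0$. They proved that it has no real zeros if
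\begin{equation}\label{eq:old}
 |a|>b\cot\frac{\pi}{d+1},
\end{equation}
where $d$ is the largest entry of $\Lambda$ \cite[Theorem~2(ii)]{QW}. They also showed that \eqref{eq:old} is necessary for $\Lambda=(d)$. It is therefore the best condition that depends on $d$ alone. To our knowledge, no weaker general condition has been published for other index vectors.

In this paper, we give conditions that depend on the hook lengths of the partition attached to $\Lambda$. They show that \eqref{eq:old} is almost never the true threshold, and that it can exceed the true threshold by a factor of order $d/\log d$. The standard multi-lump solutions, which are also treated in \cite{QW}, are not considered here.

\subsection{Main results}\label{sec:results}

We write $*$ for complex conjugation. Let $\Lambda=(n_1,\ldots,n_N)$ with integers $0<n_1<\cdots<n_N=d$; we also regard $\Lambda$ as a set. Put $\mu=(b+\ii a)/2$. For phase parameters $\zeta_1,\ldots,\zeta_d\in\C$, with $\zeta_k=0$ for $k>d$, let
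\[
 s_1=x-2\ii\mu y-12\mu^2t+\zeta_1,\quad s_2=-\ii y-12\mu t+\zeta_2,\quad s_3=-4t+\zeta_3,\quad s_k=\zeta_k\ \ (k\ge4),
\]
and define $S_j$ by $\exp(\sum_{k\ge1}s_k\epsilon^k)=\sum_{j\ge0}S_j\epsilon^j$. In the integral form of \cite[Sect.~2.3]{QW}, the $\tau$-function is
\begin{equation}\label{eq:tau}
 f_\Lambda=\det\left[\int_{-\infty}^0\phi_i(s)\,\phi_j'(s)^*\dd s\right]_{i,j=1}^N,\qquad
 \phi_i(s)=\ee^{\mu s}\sum_{k=0}^{n_i}S_{n_i-k}\frac{s^k}{k!}.
\end{equation}
We use one further result of \cite{QW}. It consists of Theorem~1(ii), Sect.~3.2 and the computation of the leading term of $f_\Lambda$ in Sect.~3.3 of that paper, none of which uses \eqref{eq:old}.
\begin{quote}
If $f_\Lambda$ has no zeros in $\R^3$, then $v=4\im(\partial_xf_\Lambda/f_\Lambda)$ is a smooth solution of \eqref{eq:mkp}. Moreover, $\partial_x^j\partial_y^kv=O(R^{-2-j-k})$ as $R=(x^2+y^2)^{1/2}\to\infty$, for all $j,k\ge0$ and uniformly for $t$ in compact sets.
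\end{quote}
We then call $v$ a \emph{regular decaying solution}. The \emph{threshold} $T(\Lambda)$ is the supremum of $|a|/b$ over all spectral parameters for which $f_\Lambda$ has a zero in $\R^3$ for some choice of phases, with $\sup\emptyset=0$.

The vector $\Lambda$ corresponds to the partition with parts $n_i-i+1$, whose size is $D_\Lambda=\sum_in_i-N(N-1)/2$. The set of hook lengths of this partition is (see, e.g., \cite{KN})
\begin{equation}\label{eq:hooks}
 \HH=\{n-m:\ n\in\Lambda,\ m\notin\Lambda,\ 0\le m<n\}\subset\{1,\ldots,d\}.
\end{equation}
It contains $1$ and $d$. We set
\[
 g=|\HH|\le d,\qquad \Pi_\Lambda=\prod_{h\in\HH,\ h>1}\frac{h}{h-1}.
\]

\begin{theorem}[Regularity of higher-order lumps]\label{th:reg}
Assume one of the following conditions.

\smallskip\noindent\textup{(i)} $|a|>b\cot\dfrac{\pi}{g+1}$.

\smallskip\noindent\textup{(ii)} $|\lambda|>(1+2\ee)\,b\,\Pi_\Lambda$.

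\smallskip\noindent\textup{(iii)} $\Lambda=(1,3,\ldots,2N-1)$ and $|a|>\dfrac{2b}{\pi}\log(10N)$.

\smallskip\noindent Then, for every choice of phases, $f_\Lambda$ has no zeros in $\R^3$ and $v$ is a regular decaying solution of \eqref{eq:mkp}.
\end{theorem}

Since $g\le d$, condition (i) holds whenever \eqref{eq:old} does. The following corollary describes the gain from (i) and (ii).

\begin{corollary}\label{cor}
\textup{(i)} Among the index vectors with $D_\Lambda=D$, the proportion with $g<d$ tends to $1$ as $D\to\infty$. For each of these, $T(\Lambda)<\cot(\pi/(d+1))$.

\smallskip\noindent\textup{(ii)} Suppose that no hook length is divisible by the integer $p\ge2$, that is, the partition is a $p$-core. Then $T(\Lambda)\le10\,d^{1-1/p}$.
\end{corollary}

The second theorem shows that Theorem~\ref{th:reg}(i) is best possible for each value of $g$, and that the constant $2/\pi$ in Theorem~\ref{th:reg}(iii) is best possible.

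\begin{theorem}[Sharpness]\label{th:sharp}
\textup{(i)} Let $\Lambda=(m+1,\ldots,m+N)$ with $m\ge0$, so that the partition is a rectangle and $g=d$. Then $f_\Lambda$ has a zero in $\R^3$ for some phases if and only if $|a|\le b\cot(\pi/(d+1))$.

\smallskip\noindent\textup{(ii)} Let $\Lambda=(1,3,\ldots,2N-1)$ with $N$ sufficiently large. If
\[
 \frac{|a|}{b}\le\frac2\pi\log N-\frac4\pi\log\log N-2,
\]
then $f_\Lambda$ has a zero in $\R^3$ for some phases. Consequently,
\[
 T(\Lambda)=\frac2\pi\log N+O(\log\log N)\qquad(N\to\infty).
\]
\end{theorem}

The argument of \cite{QW} estimates a quadratic form on a space that depends only on $d$, so it cannot distinguish index vectors with the same largest entry. We keep all the linear relations implied by $f_\Lambda=0$. They produce a polynomial in $1/z$ whose exponents are fixed by the hook lengths and whose real part changes sign exactly once on a line. We rule out such polynomials by means of the Gauss--Lucas theorem and harmonic measure. Removing the terms of a lacunary polynomial by repeated use of the Gauss--Lucas theorem is an idea of Fej\'er \cite{Fejer} (see also \cite{Marden}), and products like $\Pi_\Lambda$ occur in his work. Kozma and Oravecz \cite{KO} used the variation of the argument in a related extremal problem for trigonometric polynomials.

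Section~\ref{sec:reduction} carries out the reduction to polynomials. Section~\ref{sec:reg} proves Theorem~\ref{th:reg} and Corollary~\ref{cor}, and Section~\ref{sec:sharp} proves Theorem~\ref{th:sharp}. Section~\ref{sec:examples} gives examples, including the exact threshold for $\Lambda=(1,3)$.

\section{Zeros of the $\tau$-function and hook lengths}\label{sec:reduction}

\subsection{Fourier transform of the Gram determinant}

From now on, we set
\[
 \kappa=a/b,\qquad z_0=-\kappa+\ii,\qquad \U=\{z\in\C:\im z>1\}.
\]
Points of $\partial\U$ are written $z=u+\ii$ with $u\in\R$, so that $z-z_0=u+\kappa$. For a rational function $X$, let $X^\#(z)=X(z^*+2\ii)^*$. This is a rational function equal to $X^*$ on $\partial\U$. We write $[X]_-$ for the principal part of $X$ at $z=0$.

Let $\mathcal A$ be the space of formal Laurent series $A$ with $[A]_-\in\spn\{z^{-n-1}:n\in\Lambda\}$. Let $\mathcal B$ be the space of formal power series in which the coefficient of $z^n$ vanishes for every $n\in\Lambda$.

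\begin{lemma}\label{lem:fourier}
The function $f_\Lambda$ has a zero in $\R^3$ for some phases if and only if there are a nonzero $\chi\in\spn\{z^{-2},\ldots,z^{-d-1}\}$ and a formal power series $E$ with $E(0)=1$ such that
\begin{equation}\label{eq:chi}
 E^{-1}\chi\in\mathcal A,\qquad E\,(z-z_0)\chi^\#\in\mathcal B.
\end{equation}
\end{lemma}

\begin{proof}
Put $\beta=\ii b/2$ and $\widehat\phi=\int_{-\infty}^0\phi(s)\ee^{-\beta(u+\kappa)s}\dd s$. Since $\mu-\beta(u+\kappa)=-\beta z$, the transform of $\ee^{\mu s}s^k/k!$ is $-(\beta z)^{-k-1}$. Hence
\[
 \widehat\phi_i=-\beta^{-n_i-1}[z^{-n_i-1}E]_-,\qquad E(z)=\exp\Bigl(\sum_{k\ge1}s_k\beta^kz^k\Bigr).
\]
At any fixed $(x,y,t)$, the coefficients of $z,\ldots,z^d$ in $E$ take all values in $\C^d$ as the phases vary. The higher coefficients do not enter \eqref{eq:chi}. It therefore suffices to show that $f_\Lambda=0$ if and only if \eqref{eq:chi} can be solved for $\chi$ with this $E$.

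The $\phi_i$ are linearly independent. Thus $f_\Lambda=0$ if and only if some nonzero $\psi\in\spn\{\phi_i\}$ satisfies
\begin{equation}\label{eq:null}
 \int_{-\infty}^0\phi_i\,(\psi')^*\dd s=0\qquad(1\le i\le N).
\end{equation}
As observed in \cite{QW}, this forces $|\psi(0)|^2=2\re\int\psi(\psi')^*\dd s=0$.

Let $\chi=\widehat\psi$, a polynomial in $1/z$ without constant term. The condition $\psi(0)=0$ says that $\chi$ has no $z^{-1}$ term. The condition $\psi\in\spn\{\phi_i\}$ says that $\chi=[EA_0]_-$ for some $A_0\in\spn\{z^{-n-1}:n\in\Lambda\}$, which is equivalent to $E^{-1}\chi\in\mathcal A$.

When $\psi(0)=0$, we have $\widehat{\psi'}=\beta(z-z_0)\chi$. By Plancherel's theorem, the integral in \eqref{eq:null} is then a nonzero multiple of
\[
 \int_{\partial\U}[z^{-n_i-1}E]_-\,(z-z_0)\chi^\#\dd z .
\]
The integrand is $O(z^{-2})$ at infinity, and its only possible pole below $\partial\U$ is $z=0$. The residue there is the coefficient of $z^{n_i}$ in $E(z-z_0)\chi^\#$. So \eqref{eq:null} is equivalent to the second condition in \eqref{eq:chi}.
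\end{proof}

\subsection{Admissible functions}

We call a nonzero function $\Psi$ \emph{$\kappa$-admissible} if
\begin{equation}\label{eq:adm}
 \Psi(z)=\sum_{h\in\HH}c_hz^{-h-1}\quad(c_h\in\C),\qquad (u+\kappa)\re\Psi(u+\ii)\ge0\quad(u\in\R).
\end{equation}
The map $\Psi(z)\mapsto-\Psi(-z^*)^*$ takes $\kappa$-admissible functions to $(-\kappa)$-admissible ones.

\begin{lemma}\label{lem:adm}
\textup{(i)} If $f_\Lambda$ has a zero in $\R^3$ for some phases, then a $\kappa$-admissible function exists.

\smallskip\noindent\textup{(ii)} Suppose that $\Psi$ is $\kappa$-admissible, that $c_d\ne0$, and that $\Psi=[AB]_-$ with $A\in\mathcal A$ and $B\in\mathcal B$. Then $f_\Lambda$ has a zero in $\R^3$ for some phases.
\end{lemma}

\begin{proof}
(i) Take $\chi$ and $E$ from Lemma~\ref{lem:fourier}, and let $A\in\mathcal A$ and $B\in\mathcal B$ be the two series in \eqref{eq:chi}. Their product is the rational function $\Phi=(z-z_0)\chi\chi^\#$. It has poles only at $0$ and $2\ii$, vanishes at infinity, and satisfies $\Phi^\#=\Phi$. Hence $\Phi=\Psi+\Psi^\#$ with $\Psi=[AB]_-$. On $\partial\U$, this reads
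\[
 2\re\Psi=(u+\kappa)|\chi|^2\not\equiv0.
\]
Each term of $[AB]_-$ is a multiple of $z^{-n-1}z^m$ with $n\in\Lambda$, $m\notin\Lambda$ and $0\le m\le n$. Then $m<n$, so $n-m\in\HH$ by \eqref{eq:hooks}. This proves \eqref{eq:adm}.

(ii) Let $\Phi=\Psi+\Psi^\#$. On $\partial\U$, we have $\Phi=P(u)/(1+u^2)^{d+1}$, where $P$ is a real polynomial of degree at most $2d$ with $(u+\kappa)P\ge0$. Thus $P/(u+\kappa)$ is a nonnegative polynomial, and $P=(u+\kappa)|\rho(u)|^2$ for a polynomial $\rho$ of degree at most $d-1$. Set
\[
 \chi=\rho(z-\ii)\,z^{-d-1},\qquad B_0=(z-z_0)\chi^\#.
\]
Then $\chi\in\spn\{z^{-2},\ldots,z^{-d-1}\}$ and $\chi B_0=\Phi$.

Both $\Phi$ and $AB$ have a pole of order exactly $d+1$ at $0$, while $\chi$ and $A$ have poles of order at most $d+1$. Hence $B_0(0)\ne0$ and $B(0)\ne0$. After rescaling $A$ and $B$ reciprocally, we may assume that $E=B/B_0$ satisfies $E(0)=1$. Then $EB_0=B\in\mathcal B$. Since $\Phi-AB$ is a power series,
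\[
 E^{-1}\chi=\frac{\Phi}{B}=A+\frac{\Phi-AB}{B}\in\mathcal A.
\]
Lemma~\ref{lem:fourier} now applies.
\end{proof}

\section{Regularity}\label{sec:reg}

\subsection{Estimates for the argument}

For $\im w\le1\le\im z$ and $z\ne w$, let
\[
 \vartheta_w(z)=\pi-\arg(z-w)\in[0,\pi].
\]
For a polynomial $Q$ without zeros in $\U$, let $\Theta_Q=\sum_{Q(w)=0}\vartheta_w$, where zeros are counted with multiplicity. If $Q$ has degree $\nu$ and positive leading coefficient, then $\nu\pi-\Theta_Q$ is a continuous branch of $\arg Q$ on $\U$.

\begin{lemma}\label{lem:arg}
Up to a positive factor, every $\kappa$-admissible function has the form $\Psi=\ii z^{-\nu-2}Q(z)$. Here $Q$ is monic of degree $\nu\le d-1$, satisfies $Q(0)\ne0$, has at most $g$ nonzero coefficients, and has no zeros in $\U$. Moreover,
\begin{equation}\label{eq:arg}
 \arg(z-z_0)+(\nu+2)\vartheta_0(z)-\Theta_Q(z)>\pi\qquad(z\in\U),
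\end{equation}
where $\arg(z-z_0)\in(0,\pi)$.
\end{lemma}

\begin{proof}
The function $\Omega=(z-z_0)\Psi$ is nonconstant, analytic on $\overline\U$, and zero at infinity. By \eqref{eq:adm}, $\re\Omega\ge0$ on $\partial\U$. The maximum principle gives $\re\Omega>0$ in $\U$. In particular, $\Psi$ has no zeros in $\U$.

Let $h$ be the least index with $c_h\ne0$. Then $\Omega\sim c_hz^{-h}$ at infinity, so $\re(c_h\ee^{-\ii h\varphi})\ge0$ for all $\varphi\in(0,\pi)$. This forces $h=1$ and $c_1\in\ii\R_{>0}$. Normalizing $c_1=\ii$ gives the stated form of $\Psi$.

The function
\[
 -\frac{3\pi}2+\arg(z-z_0)+(\nu+2)\vartheta_0-\Theta_Q
\]
is a continuous branch of $\arg\Omega$ on $\U$ that tends to $0$ as $z\to\ii\infty$. Since $\re\Omega>0$, it exceeds $-\pi/2$ everywhere. This is \eqref{eq:arg}.
\end{proof}

\begin{lemma}\label{lem:lacunary}
Let $Q$ be a polynomial of degree $\nu$ without zeros in $\U$. Let $Z(Q)$ be the number of vanishing coefficients among those of $1,z,\ldots,z^\nu$. Then $\Theta_Q\ge Z(Q)\,\vartheta_0$ on $\U$.
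\end{lemma}

\begin{proof}
We use induction on $\nu$; the case $\nu=0$ is trivial. If $Q(0)=0$, then $\Theta_Q=\vartheta_0+\Theta_{Q/z}$ and $Z(Q)=1+Z(Q/z)$, and the claim follows.

If $Q(0)\ne0$, then $Z(Q')=Z(Q)$. In $\U$, the function $Q'/Q=\sum_{Q(w)=0}(z-w)^{-1}$ has negative imaginary part, so $Q'$ has no zeros there. The function $\Theta_Q-\Theta_{Q'}-\pi$ is a continuous branch of $\arg(Q'/Q)$ that tends to $-\pi/2$ as $z\to\ii\infty$. It therefore takes values in $(-\pi,0)$. Hence $\Theta_Q>\Theta_{Q'}\ge Z(Q')\vartheta_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:reg}}

By Lemma~\ref{lem:adm}(i) and the result quoted from \cite{QW}, it is enough to show that no $\kappa$-admissible function exists. In each case, we suppose that $\Psi$ is one and derive a contradiction. By symmetry, we may take $\kappa\ge0$.

\begin{proof}[Proof of Theorem~\ref{th:reg}\textup{(i)}]
The polynomial $Q$ of Lemma~\ref{lem:arg} has $Z(Q)\ge\nu+1-g$. By Lemma~\ref{lem:lacunary} and \eqref{eq:arg},
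\[
 \arg(z-z_0)+(g+1)\vartheta_0(z)>\pi\qquad(z\in\U).
\]
Put $z=z_0+r\ee^{\ii\varphi}$, and let first $r\downarrow0$ and then $\varphi\downarrow0$. We obtain $\vartheta_0(z_0)\ge\pi/(g+1)$. Since $\cot\vartheta_0(z_0)=\kappa$, this says that $\kappa\le\cot(\pi/(g+1))$, contrary to (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reg}\textup{(ii)}]
Let $G=\sum_{h\in\HH}\gamma_hz^{-h}$ with $\gamma_h=c_h/h$, so that $G'=-\Psi$. By \eqref{eq:adm}, the function $\re G(u+\ii)$ increases for $u<-\kappa$ and decreases for $u>-\kappa$. It tends to $0$ at $\pm\infty$ and is not identically zero. We normalize $\Psi$ so that $\re G(z_0)=1$. By the maximum principle, $G$ maps $\U$ into the strip $\Sigma=\{c\in\C:0\le\re c\le1\}$.

Suppose that $Y$ is a polynomial in $1/z$ of degree at most $k$, without constant term, and that $Y(\U)\subset\Sigma$. For $c\notin\Sigma$, the polynomial $z^k(Y-c)$ has degree $k$ and no zeros in $\U$. By the Gauss--Lucas theorem, its derivative $kz^{k-1}(Y+zY'/k-c)$ has no zeros in $\U$ either. Thus Laguerre's polar derivative $Y\mapsto Y+zY'/k$ preserves the property $Y(\U)\subset\Sigma$. It multiplies $z^{-j}$ by $1-j/k$ and so removes the term $z^{-k}$.

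Fix $h\in\HH$, and apply these operations to $G$ for all $k\in\HH$ with $k>h$, in decreasing order. The result $G_h$ has degree at most $h$ in $1/z$ and maps $\U$ into $\Sigma$. On $\partial\U$, we have $1/z=(\ee^{\ii\varphi}-\ii)/2$ with $\varphi$ real. So $\re G_h$ is a trigonometric polynomial in $\varphi$ of degree at most $h$ with values in $[0,1]$. Averaging over the shifts $\varphi+2\pi j/h$ leaves only its constant term and its harmonic of order $h$. That harmonic therefore has amplitude at most $1/2$, which gives
\[
 |\gamma_h|\le2^{h-1}\prod_{k\in\HH,\ k>h}\frac{k}{k-h}.
\]
For $k>h$, set $r_k=\frac{k}{k-h}\bigl(\frac{k-1}{k}\bigr)^h$. Bernoulli's inequality gives $r_k\ge1$. Hence
\[
 \prod_{k\in\HH,\ k>h}\frac{k}{k-h}\le\Pi_\Lambda^h\prod_{k=h+1}^dr_k
 =\Pi_\Lambda^h\binom dh\Bigl(\frac hd\Bigr)^h\le\Pi_\Lambda^h\,\frac{h^h}{h!}\le\ee^{h-1}\Pi_\Lambda^h.
\]
Since $|z_0|=|\lambda|/b$, condition (ii) says that $\varrho=\Pi_\Lambda/|z_0|$ is less than $1/(1+2\ee)$. Then
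\[
 1\le|G(z_0)|\le\sum_{h\ge1}(2\ee)^{h-1}\varrho^h=\frac{\varrho}{1-2\ee\varrho}<1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reg}\textup{(iii)}]
Here $\HH=\{1,3,\ldots,2N-1\}$, so the polynomial $Q$ of Lemma~\ref{lem:arg} is even. We write $\nu=2J-2$ with $J\le N$. The zeros of $Q$ form pairs $\pm w_1,\ldots,\pm w_{J-1}$ and lie in the strip $|\im w|\le1$.

For $u\in\R$, let $\omega_u(w)$ be the bounded harmonic function in this strip whose value at the boundary points $\pm(\sigma+\ii)$ is $1$ for $\sigma<u$ and $0$ for $\sigma\ge u$. It is even in $w$ and takes values in $[0,1]$. The conformal map $w\mapsto\ee^{\pi w/2}$ gives
\begin{equation}\label{eq:omega}
 \omega_u(0)=\int_{-\infty}^u\frac{\dd\sigma}{2\cosh(\pi\sigma/2)},\qquad
 \omega_u(0)\le\frac2\pi\ee^{\pi u/2},\qquad 1-\omega_u(0)\le\frac2\pi\ee^{-\pi u/2}.
\end{equation}
Let $K(r)=2/(\pi(r^2+4))$, a probability density on $\R$. We claim that, for $|\im w|\le1$ and $w\ne\pm(u+\ii)$,
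\begin{equation}\label{eq:balayage}
 \frac{\vartheta_w(u+\ii)+\vartheta_{-w}(u+\ii)}{\pi}=\omega_u(w)+1-\int_\R K(u+r)\,\omega_r(w)\dd r.
\end{equation}
Both sides are bounded, even and harmonic in $w$, and continuous up to the boundary except at $\pm(u+\ii)$. At $w=\sigma+\ii$ with $\sigma\ne u$, both equal $\mathbf 1_{\{\sigma<u\}}+\int_{-\infty}^{u+\sigma}K$. The maximum principle for bounded harmonic functions proves \eqref{eq:balayage}.

Define
\[
 \Delta(u)=J\omega_u(0)-\sum_{k=1}^{J-1}\omega_u(w_k),\qquad
 (\mathcal K\Delta)(u)=\int_\R K(u+r)\Delta(r)\dd r.
\]
The function $\Delta$ is bounded, and $\mathcal K\Delta$ is continuous. By \eqref{eq:balayage}, we have $(\nu+2)\vartheta_0-\Theta_Q=\pi(\Delta+1-\mathcal K\Delta)$ at all but finitely many points of $\partial\U$. Letting $z\to u+\ii$ in \eqref{eq:arg}, we obtain, for almost every $u$,
\begin{equation}\label{eq:super}
 \Delta(u)\ge\mathcal K\Delta(u)\quad(u>-\kappa),\qquad
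 \Delta(u)\ge\mathcal K\Delta(u)-1\quad(u<-\kappa).
\end{equation}
Also, $\Delta(u)\le N\omega_u(0)$ and $1-\Delta(u)\le N(1-\omega_u(0))$. Put $\varepsilon=(2N/\pi)\ee^{-\pi\kappa/2}$, so that $\varepsilon<1/(5\pi)$ by (iii). Then \eqref{eq:omega} gives
\begin{equation}\label{eq:tails}
 1-\varepsilon\,\ee^{\pi(\kappa-u)/2}\le\Delta(u)\le\varepsilon\,\ee^{\pi(u+\kappa)/2}\qquad(u\in\R).
\end{equation}

We next bound the essential infimum $\delta$ of $\Delta$ on $\R$. By \eqref{eq:tails}, $\delta<1-\varepsilon$, and $\Delta\ge1-\varepsilon$ on $[\kappa,\infty)$. Hence
\[
 \mathcal K\Delta(u)\ge\delta+(1-\varepsilon-\delta)\int_{u+\kappa}^\infty K.
\]
For $|u|<\kappa$, the last integral is at least $\int_{2\kappa}^\infty K>0$. By \eqref{eq:super}, the essential infimum of $\Delta$ on $(-\kappa,\infty)$ is therefore strictly larger than $\delta$. So $\delta$ is the essential infimum on $(-\infty,-\kappa)$, where the integral is at least $1/2$. The second inequality in \eqref{eq:super} now gives $\delta\ge\delta+\frac12(1-\varepsilon-\delta)-1$, that is,
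\[
 \delta\ge-1-\varepsilon.
\]

Finally, let $u\downarrow-\kappa$ in the first inequality of \eqref{eq:super}. The density $K(r-\kappa)$ gives masses $\frac12$, $\frac14$ and $\frac14$ to the intervals $(\kappa,\infty)$, $(\kappa-2,\kappa)$ and $(-\infty,\kappa-2)$. Using \eqref{eq:tails} and the bound on $\delta$, we find
\[
 \varepsilon\ge\mathcal K\Delta(-\kappa)\ge\tfrac12(1-\varepsilon)+\tfrac14(1-\ee^\pi\varepsilon)-\tfrac14(1+\varepsilon).
\]
Thus $\varepsilon\ge2/(7+\ee^\pi)$. Since $7+\ee^\pi<31<10\pi$, this contradicts $\varepsilon<1/(5\pi)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

(i) Let $\mathsf p(D)$ be the number of partitions of $D$. If $g=d\ge2$, then $d-1\in\HH$. By \eqref{eq:hooks}, either $d-1\in\Lambda$ or $1\notin\Lambda$. In the first case, the two largest parts of the partition are equal. In the second, no part equals $1$. Each of these classes contains $\mathsf p(D)-\mathsf p(D-1)$ partitions of $D$. The Hardy--Ramanujan formula $\mathsf p(D)\sim\ee^{\pi\sqrt{2D/3}}/(4\sqrt3D)$ \cite{HR} gives $\mathsf p(D-1)/\mathsf p(D)\to1$. The proportion with $g=d$ therefore tends to $0$. The last assertion follows from Theorem~\ref{th:reg}(i).

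(ii) We have $\prod_{h=2}^dh/(h-1)=d$, and the multiples of $p$ are absent from $\HH$. Hence
\[
 \Pi_\Lambda\le d\prod_{1\le j\le d/p}\Bigl(1-\frac1{pj}\Bigr)\le d\,(d/p)^{-1/p}\le\ee^{1/\ee}d^{1-1/p}.
\]
Since $(1+2\ee)\ee^{1/\ee}<10$, Theorem~\ref{th:reg}(ii) applies whenever $|a|/b>10\,d^{1-1/p}$.\qed

\section{Sharpness}\label{sec:sharp}

\subsection{Rectangular partitions}

\begin{proof}[Proof of Theorem~\ref{th:sharp}\textup{(i)}]
Here $d=m+N$ and $\HH=\{1,\ldots,d\}$. The ``only if'' part is Theorem~\ref{th:reg}(i). For the converse, let $W(u)=(1+u^2)^{-d-1}$. Let $\mathcal P$ be the set of complex polynomials $\rho$ of degree at most $d-1$ with $\rho(\ii)\rho(-\ii)\ne0$. This set is connected, and the function
\[
 \kappa(\rho)=-\frac{\int_\R u|\rho|^2W\dd u}{\int_\R|\rho|^2W\dd u}
\]
is continuous on it.

The real polynomial $V(u)=\im(u+\ii)^{d+1}$ has the $d$ zeros $u_l=\cot(l\pi/(d+1))$, $1\le l\le d$, and satisfies $VW=\im(u-\ii)^{-d-1}$. For $\rho=V/(u-u_l)\in\mathcal P$, closing the contour in the lower half-plane gives
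\[
 \int_\R(u-u_l)\rho^2W\dd u=\im\int_\R\frac{\rho(u)\dd u}{(u-\ii)^{d+1}}=0.
\]
Thus $\kappa(\rho)=-u_l$. Taking $l=1$ and $l=d$, we see that every $\kappa$ with $|\kappa|\le\cot(\pi/(d+1))$ equals $\kappa(\rho)$ for some $\rho\in\mathcal P$.

For such a pair, $\Phi=(u+\kappa)|\rho|^2W$ extends to a rational function of $z=u+\ii$ with poles of order exactly $d+1$ at $0$ and $2\ii$. Its integral over $\partial\U$ is zero, so its residue at $0$ is zero. Hence $\Psi=[\Phi]_-$ is $\kappa$-admissible with $c_d\ne0$.

The polynomial $z^{d+1}\Psi$ has degree at most $d-1=(N-1)+m$. It therefore factors as $A_0B$, where $A_0$ and $B$ are polynomials of degrees at most $N-1$ and $m$. Then $A=z^{-d-1}A_0\in\mathcal A$, $B\in\mathcal B$ and $\Psi=AB$. Lemma~\ref{lem:adm}(ii) completes the proof.
\end{proof}

\subsection{Staircase partitions}

For $\Lambda=(1,3,\ldots,2N-1)$, we have $\HH=\Lambda$. Every admissible function then belongs to $\mathcal A$, and Lemma~\ref{lem:adm}(ii) applies with $B=1$. It therefore suffices to construct admissible functions with $c_d\ne0$.

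We start from $\ii/(z^2-\xi^2)$, whose real part on $\partial\U$ has the sign of $2u-\im\xi^2$. We remove its poles at $\pm\xi$ with the Faber-type polynomial
\[
 F_n(z)=\bigl[\coth^{2n}(\pi z/4)\bigr]_-\qquad(n\ge1).
\]
This is a polynomial of degree exactly $n$ in $z^{-2}$. Below, $C$ denotes absolute constants.

\begin{lemma}\label{lem:faber}
For $z\ne0$ with $|\im z|\le1$, we have $|F_n(z)-\coth^{2n}(\pi z/4)|\le C$. On $\partial\U$, we have $|F_n|\le C$ and $|F_n'|\le Cn$.
\end{lemma}

\begin{proof}
In the strip $|\im w|\le2$, the only pole of $\coth(\pi w/4)$ is $w=0$, and $\coth(\pi(r\pm2\ii)/4)=\tanh(\pi r/4)$ for real $r$. Integrating $\coth^{2n}(\pi w/4)/(w-z)$ around the boundary of this strip gives
\[
 \coth^{2n}\frac{\pi z}4-F_n(z)=\frac2\pi\int_\R\frac{\tanh^{2n}(\pi r/4)}{(r-z)^2+4}\dd r .
\]
For $|\im z|\le1$, we have $|(r-z)^2+4|\ge(r-\re z)^2+3$. So the right-hand side and its derivative are bounded by $C$. On $\partial\U$, the function $\coth(\pi z/4)$ has modulus $1$, and its logarithmic derivative has modulus $\pi/(2\cosh(\pi u/2))\le\pi/2$. The remaining bounds follow.
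\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}\textup{(ii)}]
Let $N$ be large, and set
\[
 n=N-1,\qquad L=\log N,\qquad\eta=1-\frac1L,\qquad\sigma_0=\frac2\pi\log\frac{n}{L^2}.
\]
For $|\sigma|\le\sigma_0$, put $\xi=-\sigma+\ii\eta$. Then $0<|\xi|\le L$, and
\[
 \Bigl|\coth\frac{\pi\xi}4\Bigr|^2=\frac{1+\varrho}{1-\varrho}\ge\ee^{2\varrho},\qquad
 \varrho=\frac{\cos(\pi\eta/2)}{\cosh(\pi\sigma/2)}\ge\frac{\ee^{-\pi\sigma_0/2}}{L}=\frac Ln .
\]
By Lemma~\ref{lem:faber}, $|F_n(\xi)|\ge N^2-C$. Define
\[
 \Psi(z)=\frac{\ii}{z^2-\xi^2}\left(1-\frac{\xi^2F_n(z)}{z^2F_n(\xi)}\right).
\]
This function is even, regular at $\pm\xi$, and $O(z^{-2})$ at infinity. Its only pole is at $0$ and has order exactly $2N$. It thus has the form required in \eqref{eq:adm}, with $c_d\ne0$.

For $z=u+\ii$, we have $\im(z^2-\xi^2)=2(u+\sigma\eta)$. Hence
\begin{equation}\label{eq:monotone}
 |z^2-\xi^2|^2\re\Psi=2(u+\sigma\eta)+\mathcal E(u),\qquad
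 \mathcal E(u)=\im\left[\frac{(z^2-\xi^2)^*}{z^2}\,\frac{\xi^2F_n(z)}{F_n(\xi)}\right].
\end{equation}
Since $|z|\ge1$, the factor $(z^2-\xi^2)^*/z^2$ and its derivative in $u$ are bounded by $CL^2$. Lemma~\ref{lem:faber} then gives, for large $N$,
\[
 |\mathcal E(u)|+|\mathcal E'(u)|\le\frac{CL^4N}{N^2-C}\le1\qquad(u\in\R,\ |\sigma|\le\sigma_0).
\]
So the function in \eqref{eq:monotone} has derivative at least $1$. Its unique zero $u=-\kappa(\sigma)$ depends continuously on $\sigma$ and satisfies $|\kappa(\sigma)-\sigma\eta|\le1/2$. The function $\Psi$ is $\kappa(\sigma)$-admissible.

As $\sigma$ runs through $[-\sigma_0,\sigma_0]$, the value $\kappa(\sigma)$ covers all $\kappa$ with $|\kappa|\le\sigma_0\eta-1/2$. For large $N$,
\[
 \sigma_0\eta-\frac12\ge\sigma_0-\frac2\pi-\frac12\ge\frac2\pi\log N-\frac4\pi\log\log N-2.
\]
Lemma~\ref{lem:adm}(ii) gives the first assertion. Together with Theorem~\ref{th:reg}(iii), it gives the asymptotic formula for $T(\Lambda)$.
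\end{proof}

\section{Examples}\label{sec:examples}

We first compute the threshold for $\Lambda=(1,3)$, the smallest index vector with $g<d$. Condition \eqref{eq:old} requires $|a|/b>1$, and Theorem~\ref{th:reg}(i) requires $|a|/b>1/\sqrt3$. We show that
\[
 T\bigl((1,3)\bigr)=u_0:=\sqrt2-1.
\]
By Lemma~\ref{lem:arg}, an admissible function is a positive multiple of $\Psi=\ii z^{-2}+cz^{-4}$ for some $c\in\C$. On $\partial\U$,
\[
 P(u):=(1+u^2)^4\re\Psi=2u(u^2+1)^2+4(\im c)\,u(u^2-1)+(\re c)(u^4-6u^2+1).
\]
Suppose that $\kappa>u_0$. Then $P\ge0$ on $(-\kappa,\kappa)$, so the even part of $P$ is also nonnegative there. Since $u^4-6u^2+1$ changes sign at $u_0$, we get $\re c=0$. Then $P$ is odd and nonnegative near $0$, hence identically zero, which is impossible. Thus $T((1,3))\le u_0$. For $c=u_0(\sqrt2+2\ii)$, expansion gives
\[
 P(u)=2(u+u_0)(u-u_0)^2\Bigl(u^2+\frac u{\sqrt2}+2+\frac3{\sqrt2}\Bigr).
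\]
The last factor is positive, so this $\Psi$ is $u_0$-admissible. Lemma~\ref{lem:adm}(ii) with $B=1$ gives $T((1,3))\ge u_0$.

Two index vectors are plotted in \cite{QW}. The first, $\Lambda=(2,3,4,5)$, is rectangular, so its threshold is exactly $\cot(\pi/6)$ by Theorem~\ref{th:sharp}(i). The second, $\Lambda=(1,2,4,6)$, has $\HH=\{1,2,3,4,6\}$. Theorem~\ref{th:reg}(i) lowers the bound on its threshold from $\cot(\pi/7)$ to $\cot(\pi/6)$.

The gain is much larger for long staircases. For $\Lambda=(1,3,\ldots,199)$, condition \eqref{eq:old} requires $|a|/b>\cot(\pi/200)\approx63.7$, whereas Theorem~\ref{th:reg}(iii) requires only $|a|/b>(2/\pi)\log1000\approx4.4$.

\begin{remark}
We have not determined $T(\Lambda)$ for a general partition. In particular, the exponent in Corollary~\ref{cor}(ii) is not claimed to be optimal. For $p=2$ it is not, by Theorem~\ref{th:reg}(iii).
\end{remark}

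\end{document}
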